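\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\weight}{weight}
\newcommand{\reals}{\mathbb R}
\newcommand{\nats}{\mathbb N}
\newcommand{\X}{\mathfrak X}

\begin{document}
\title[A short solution of the scalar--plus--compact problem]
{A short construction of a hereditarily indecomposable
$\mathscr L_\infty$-space with the scalar--plus--compact property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46B03, 46B28}

\begin{abstract}
We give a short, self-contained proof of the theorem of Argyros and Haydon:
there is a hereditarily indecomposable $\mathscr L_\infty$-space, with dual
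isomorphic to $\ell_1$, whose only bounded operators are the compact
perturbations of scalars.
\end{abstract}

\maketitle

\section{Introduction}

Lindenstrauss \cite{L} asked for an infinite-dimensional Banach space having
no bounded operators other than those of the form $\lambda I+K$, with $K$
compact. Gowers and Maurey \cite{GM}, building on the space of Schlumprecht
\cite{S} and the coding of Maurey and Rosenthal \cite{MR}, constructed a
hereditarily indecomposable (HI) space in which this holds with ``strictly
singular'' in place of ``compact''. The problem itself was solved by Argyros
and Haydon \cite{AH}, who carried out an HI construction within the
$\mathscr L_\infty$-scheme of Bourgain and Delbaen \cite{BD}; see \cite{GR,Z}
for expositions. Their proof develops a general theory of extension operators,
transfers norm estimates from an auxiliary mixed Tsirelson space by means of a
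``Basic Inequality'', and then runs the coding argument twice, once for
hereditary indecomposability and once for operators. The method has since been
taken much further, for instance in \cite{T,AM,Mo,LS}, and its apparatus
remains in use: \cite{Mo} imports the estimates of \cite{AH}, and the recent
paper \cite{LS} again uses an auxiliary space and a Basic Inequality.

Here we prove the Argyros--Haydon theorem without most of that apparatus. We
define a variant $\X$ of their space and show that it is an
$\mathscr L_\infty$-space with dual isomorphic to $\ell_1$
(Theorem~\ref{DualThm}), that it is HI (Theorem~\ref{HIThm}), and that all its
operators are scalar--plus--compact (Theorem~\ref{MainThm}). Only elementary
functional analysis is assumed. There are three main savings.

First, $\X$ is the completion of $c_{00}$ under a triangular sequence of
norming functionals, given by one recursive formula. There are no extension
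operators, ranks or nets. A single estimate, Lemma~\ref{Local}, proved without
induction, gives both the $\mathscr L_\infty$ structure and the bound needed
for compactness.

Secondly, there is no auxiliary space and no Basic Inequality, and we do not
construct $\ell_1$-averages. Given successive vectors $x_k$, we consider an
interval $J$ maximizing $|J|^{-\alpha}\|\sum_{k\in J}x_k\|$, with $\alpha$
slightly less than $1$, and apply H\"older's inequality once
(Lemma~\ref{Key}). This gives the upper estimates for rapidly increasing
sequences, and also their existence, up to perturbation, in every subspace. No
functional is ever analysed to a depth greater than one.

Thirdly, the coding argument is run only once, for operators defined on an
arbitrary subspace. It applies to a class of sequences that forms a vector
space, and the two final theorems follow in a few lines.

The strategy is still that of \cite{AH}. We take from that paper the form of
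the recursion, the roles of even and odd weights, the splitting of a vector by
weights in Proposition~\ref{Split}, and the use of dependent sequences on
which the special functional is small. Rapidly increasing sequences go back to
\cite{S,GM}, as does the idea of comparing the norms of partial sums with a
concave function. Our use of H\"older's inequality is modelled on the upper
$\ell_p$-estimate for Tsirelson-type spaces in \cite{Be,AD}. Restrictions to
arbitrary intervals are admitted into a Bourgain--Delbaen recursion in
\cite{AM}, and such a recursion is driven by a list of requirements in
\cite{LS}. No result of these papers is used in the proofs.

\section{Background}

\subsection{Notation}
As in \cite{AH}, scalars are real and $\nats=\{1,2,\dots\}$. Elements of the
space $c_{00}$ of finitely supported sequences serve both as vectors and as
functionals, with $f(x)=\sum_nf(n)x(n)$; the unit vectors are written $e_n$ or
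$e_n^*$ accordingly. Intervals are intervals of $\nats$, and $P_E$ is
multiplication by the indicator function of the interval $E$, so that
$(P_Ef)(x)=f(P_Ex)$. A finite or infinite sequence $(x_k)$ is a \emph{block
sequence} if there are non-empty finite intervals $I_1<I_2<\cdots$ with
$\supp x_k\subseteq I_k$. The symbol $I_k$ always denotes such intervals.

We use the gliding hump argument in the following form. If $(x_k)$ and $(y_k)$
tend to $0$ coordinatewise in a space with basis $(e_n)$, then, after passing
to a common subsequence, there are $I_1<I_2<\cdots$ with
\begin{equation}\label{Hump}
\|x_k-P_{I_k}x_k\|+\|y_k-P_{I_k}y_k\|<2^{-k}.
\end{equation}

\subsection{HI spaces and $\mathscr L_\infty$-spaces}
An infinite-dimensional Banach space is \emph{hereditarily indecomposable} if
none of its closed subspaces is the direct sum of two infinite-dimensional
closed subspaces. A separable space is an
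\emph{$\mathscr L_{\infty,C}$-space} if it is the closure of the union of an
increasing sequence of finite-dimensional subspaces $X_q$, each
$C$-isomorphic to $\ell_\infty^{\dim X_q}$.

\subsection{The parameters}
Let $t_1=2$ and $t_{j+1}=3t_j^2$, and put $m_j=2^{t_j}$ and
$\alpha_j=1-1/t_j$. Then
\begin{equation}\label{Param}
m_1=4,\qquad m_{j+1}\ge m_j^6,\qquad m_j^{1-\alpha_j}=2,\qquad
m_{j+1}^{1-\alpha_j}=m_j^3 .
\end{equation}

\section{Construction of $\X$}

We shall attach to each $\gamma\in\nats$ a \emph{weight}, an \emph{age} and a
functional $f_\gamma\in c_{00}$. Fix a list of all pairs $(\xi,g)$, where
$\xi\in\nats$ and $g\in c_{00}$ has rational coordinates, in which each pair
occurs infinitely often.

\begin{defn}\label{Constr}
Suppose that all $\eta<\gamma$ have been dealt with. A pair $(\xi,g)$ is
\emph{admissible at stage $\gamma$} if
\begin{enumerate}
\item $\xi<\gamma$ and $\supp g\subseteq(\xi,\gamma)$;
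\item $\age\xi<m_{j+1}$, where $j=\weight\xi$;
\item $g$ is a rational convex combination of functionals $\pm P_Ef_\eta$,
where $E$ is an interval, $\eta<\gamma$ and, if $j$ is odd,
$\weight\eta=2\xi$.
\end{enumerate}
If the $\gamma$th pair $(\xi,g)$ of the list is admissible at stage $\gamma$,
we call $\gamma$ a \emph{successor} of $\xi$ with \emph{label} $g$, give it
weight $j$ and age $1+\age\xi$, and set
\[
f_\gamma=f_\xi+m_j^{-1}g+e_\gamma^* .
\]
Otherwise we call $\gamma$ a \emph{root}, give it age $0$ and the least weight
in $\nats$ not yet used, and set $f_\gamma=e^*_\gamma$.
\end{defn}

The pair $(1,e_1^*)$ is never admissible, so every weight is used. The set
$\Gamma_j$ of integers of weight $j$ is a tree with a single root, namely
$\min\Gamma_j$, and $\min\Gamma_j\ge j$. Each $\gamma\in\Gamma_j$ is joined to
the root by a unique chain of successors $\xi_0<\xi_1<\dots<\xi_a=\gamma$,
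which we call its \emph{branch}. If $g_r$ is the label of $\xi_r$, then
\begin{equation}\label{Anal}
f_\gamma=\sum_{r=0}^ae^*_{\xi_r}+m_j^{-1}\sum_{r=1}^ag_r,\qquad
\supp g_r\subseteq(\xi_{r-1},\xi_r),\qquad a\le m_{j+1}.
\end{equation}
By induction, the coordinates of $f_\gamma$ are rational numbers in $[-1,1]$.
The last non-zero coordinate is $f_\gamma(\gamma)=1$, so $f_1,\dots,f_q$ have
the same linear span as $e_1^*,\dots,e_q^*$.

\begin{defn}
The space $\X$ is the completion of $c_{00}$ under the norm
\[
\|x\|=\sup_{j\in\nats}\|x\|_j,\quad\text{where}\quad
\|x\|_j=\sup\{|f_\gamma(P_Ex)|:\gamma\in\Gamma_j,\ E\text{ an interval}\}.
\]
\end{defn}

We have $\max_n|x(n)|\le\|x\|\le\sum_n|x(n)|$. The seminorms $\|\cdot\|_j$
extend to $\X$, and each $P_E$ is a contraction for all of them. In particular
$(e_n)$ is a basis of $\X$. Since $\min\Gamma_j\ge j$,
\begin{equation}\label{Vanish}
\|x\|_j=0\quad\text{whenever}\quad\supp x\subseteq[1,j).
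\end{equation}

Let $G$ be the set of rational convex combinations of the functionals
$\pm P_Ef_\eta$, and let $G_j$ be defined in the same way using only
$\eta\in\Gamma_j$. These sets are stable under the maps $P_E$, and
$\|x\|=\sup_{g\in G}g(x)$, $\|x\|_j=\sup_{g\in G_j}g(x)$. By the bipolar
theorem, $G$ is weak$^*$ dense in the unit ball of $\X^*$. Every label lies in
$G$, and if $\xi$ has odd weight then the labels of its successors lie in
$G_{2\xi}$. Conversely, because each pair is listed infinitely often, we have
the following extension property.

\begin{itemize}
\item[(E)] Let $\xi\in\Gamma_j$ have age less than $m_{j+1}$, and let $g$ be
supported in $(\xi,\infty)$, with $g\in G$ if $j$ is even and $g\in G_{2\xi}$
if $j$ is odd. Then $\xi$ has arbitrarily large successors with label $g$.
\end{itemize}

We write $X_q$ for the linear span of $e_1,\dots,e_q$. In the next lemma the
maximum of the empty set is $0$.

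\begin{lem}\label{Local}
For $x\in X_q$ and $j\in\nats$,
\[
\|x\|_j\le2\max\{|f_\xi(x)|:\xi\in\Gamma_j,\ \xi\le q\}+2m_j^{-1}\|x\|.
\]
\end{lem}
\begin{proof}
Let $\gamma\in\Gamma_j$ be as in \eqref{Anal} and let $0\le s\le q$. The
functional $P_{[1,s]}f_\gamma$ equals $0$ if $s<\xi_0$, equals $f_\gamma$ if
$\gamma\le s$, and equals $f_{\xi_{r-1}}+m_j^{-1}P_{[1,s]}g_r$ if
$\xi_{r-1}\le s<\xi_r$. In each case $|f_\gamma(P_{[1,s]}x)|$ is at most half
of the stated bound. Every $P_Ex$ is a difference of two such vectors
$P_{[1,s]}x$.
\end{proof}

\begin{prop}\label{Linfty}
The map $x\mapsto(f_\xi(x))_{\xi\le q}$ is a bijection of $X_q$ onto
$\ell_\infty^q$, and
\[
\max_{\xi\le q}|f_\xi(x)|\le\|x\|\le4\max_{\xi\le q}|f_\xi(x)|
\qquad(x\in X_q).
\]
\end{prop}
\begin{proof}
Taking the supremum over $j$ in Lemma~\ref{Local} gives
$\|x\|\le2\max_{\xi\le q}|f_\xi(x)|+\frac12\|x\|$, which is the right-hand
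inequality. The rest is clear.
\end{proof}

The even weights supply lower estimates through the following lemma.

\begin{lem}\label{Even}
Let $I_1<I_2<\cdots$ be finite intervals, let $g_k\in G$ be supported in
$I_k$, and let $j$ be even. For every $k_0$ there are a set
$A\subseteq(k_0,\infty)$ with $|A|=m_{j+1}$ and an element $\eta\in\Gamma_j$
such that $P_{I_k}f_\eta=m_j^{-1}g_k$ for all $k\in A$.
\end{lem}
\begin{proof}
Let $N=m_{j+1}$ and let $\xi_0$ be the root of $\Gamma_j$. For
$r=1,\dots,N$, choose $k_r>k_{r-1}$ with $\min I_{k_r}>\xi_{r-1}$, and then,
by (E), a successor $\xi_r>\max I_{k_r}$ of $\xi_{r-1}$ with label $g_{k_r}$.
By \eqref{Anal} we may take $A=\{k_1,\dots,k_N\}$ and $\eta=\xi_N$.
\end{proof}

\section{Rapidly increasing sequences}

We begin with the inequality on which the paper rests. It holds for arbitrary
block sequences. Given $(x_k)$, we write $x_J=\sum_{k\in J}x_k$.

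\begin{lem}\label{Key}
Let $j\ge2$, $N=m_{j+1}$ and $\alpha=\alpha_j$. Let $(x_k)_{k=1}^N$ be a block
sequence in the unit ball of $\X$, and let $M$ be the maximum of
$|J|^{-\alpha}\|x_J\|$ over the non-empty intervals $J\subseteq[1,N]$. Then,
for every such $J$,
\[
\|x_J\|_i\le2m_i^{-1}M|J|^\alpha+2m_j\qquad(i<j).
\]
In particular, if $J$ attains the maximum, then
\begin{equation}\label{Extremal}
\|x_J\|_i\le2m_i^{-1}\|x_J\|+2m_j\qquad(i<j).
\end{equation}
\end{lem}
\begin{proof}
Let $E$ be an interval and let $\gamma\in\Gamma_i$ have branch
$\xi_0,\dots,\xi_a$ and labels $g_1,\dots,g_a$. Note that
$a\le m_{i+1}\le m_j$. There are at most $a+3\le2m_j$ indices $k$ for which
$I_k$ contains some $\xi_r$ or an endpoint of $E$, and each of them has
$|f_\gamma(P_Ex_k)|\le1$. Any other $k\in J$ with $f_\gamma(P_Ex_k)\ne0$ lies
in one of the disjoint intervals
\[
J_r=\{k\in J:I_k\subseteq E\cap(\xi_{r-1},\xi_r)\}\qquad(1\le r\le a).
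\]
Hence, by \eqref{Anal},
\[
|f_\gamma(P_Ex_J)|\le m_i^{-1}\sum_{r=1}^a|g_r(x_{J_r})|+2m_j
\le m_i^{-1}M\sum_{r=1}^a|J_r|^\alpha+2m_j .
\]
By H\"older's inequality and \eqref{Param},
$\sum_r|J_r|^\alpha\le m_j^{1-\alpha}|J|^\alpha=2|J|^\alpha$.
\end{proof}

\begin{defn}
A block sequence $(x_k)$ in the unit ball of $\X$ is a \emph{rapidly
increasing sequence} (RIS) if, for each $i$, there is at most one $k$ with
$\|x_k\|_i>m_i^{-1}$. A vector $z\in c_{00}$ is \emph{$j$-exact} if
\[
\|z\|\le1,\qquad\max_n|z(n)|\le m_j^{-1},\qquad
\|z\|_i\le m_{\min(i,j)}^{-1}\quad\text{for all }i\ne j.
\]
\end{defn}

Of course, any finite or infinite subsequence of a RIS is a RIS.

\begin{prop}\label{Upper}
Let $j\ge2$ and $N=m_{j+1}$, and let $x$ be the sum of a RIS $(x_k)_{k=1}^N$.
\begin{enumerate}
\item We have $\|x\|\le2N/m_j$, and the vector $\frac{m_j}{5N}x$ is $j$-exact.
\item If $\|x\|_j\le4$, then $\|x\|\le4N/m_j^2$.
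\end{enumerate}
\end{prop}
\begin{proof}
Let $\alpha$ and $M$ be as in Lemma~\ref{Key}, so that
$\|x\|\le MN^\alpha=MN/m_j^3$. By the definition of a RIS,
$\|x_J\|_i\le1+|J|/m_i$ for all $i$ and $J$; this is at most $2$ when $i>j$.
Now let $J$ attain the maximum $M$. Since $m_i\ge4$, \eqref{Extremal} gives
$\|x_J\|\le\max\{\frac12\|x_J\|+2m_j,\ \|x_J\|_j,\ 2\}$, and hence
\begin{equation}\label{Absorb}
M|J|^\alpha=\|x_J\|\le\max\{4m_j,\ \|x_J\|_j\}.
\end{equation}
If $\|x\|_j\le4$, then $\|x_J\|_j\le4$ and so $M\le4m_j$. This proves (2).

In general, \eqref{Absorb} gives
$M\le\max\{4m_j,\ 1+N^{1-\alpha}/m_j\}\le2m_j^2$, so that
$\|x\|\le MN^\alpha\le2N/m_j$. For $i<j$, Lemma~\ref{Key} applied to the
interval $[1,N]$ now yields
\[
\|x\|_i\le\frac{4N}{m_im_j}+2m_j\le\frac{5N}{m_im_j},
\]
because $N\ge m_j^6$. Finally, $\|x\|_i\le2$ for $i>j$, the coordinates of $x$
lie in $[-1,1]$, and $2m_j/(5N)\le m_j^{-1}$. This proves (1).
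\end{proof}

To work in arbitrary subspaces we need an asymptotic form of the RIS
condition.

\begin{defn}
A sequence $(x_k)_{k\in\nats}$ in $\X$ is \emph{tame} if it is bounded, tends
to $0$ coordinatewise, and satisfies
$\sup_i\big(m_i\limsup_k\|x_k\|_i\big)<\infty$.
\end{defn}

The tame sequences form a vector space, which contains the norm-null sequences
and is stable under passage to subsequences.

\begin{lem}\label{Extract}
If $(x_k)$ is a tame block sequence, then, for some $c\in(0,1]$, the sequence
$(cx_k)$ has a subsequence which is a RIS. Every tame sequence is weakly null.
\end{lem}
\begin{proof}
After scaling, we have $\|x_k\|\le1$ for all $k$ and
$\limsup_k\|x_k\|_i<m_i^{-1}$ for all $i$. Pass to a subsequence such that
$\|x_{k+1}\|_i\le m_i^{-1}$ whenever $i\le\max I_k$. Given $i$, let $k$ be
least with $i\le\max I_k$. Then $\|x_l\|_i\le m_i^{-1}$ for $l>k$, while
$\|x_l\|_i=0$ for $l<k$ by \eqref{Vanish}. So we have a RIS.

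If some tame sequence were not weakly null, then \eqref{Hump} and the first
part would give an infinite RIS $(x_k)$ and $\phi\in\X^*$ with
$\phi(x_k)\ge1$ for all $k$. Proposition~\ref{Upper}(1) would then give
$1\le2\|\phi\|/m_j$ for every $j\ge2$, which is impossible.
\end{proof}

A second application of \eqref{Extremal} shows that tame sequences are
plentiful.

\begin{prop}\label{Exist}
Every infinite-dimensional subspace $Y$ of $\X$ contains a normalized tame
sequence.
\end{prop}
\begin{proof}
Choose unit vectors $v_k\in Y$ with $P_{[1,k]}v_k=0$. By \eqref{Hump} we may
assume that there is a block sequence $x_k=P_{I_k}v_k$ with
$\|v_k-x_k\|<2^{-k}$. Then $\frac12<\|x_k\|\le1$, so there are $g_k\in G$,
supported in $I_k$, with $g_k(x_k)>\frac12$.

Let $j$ be even and $N=m_{j+1}$. Lemma~\ref{Even} gives a set
$A\subseteq(j,\infty)$ with $|A|=N$ and $\|x_A\|\ge N/(2m_j)$. For the block
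sequence $(x_k)_{k\in A}$, the number $M$ of Lemma~\ref{Key} is therefore at
least $N^{1-\alpha_j}/(2m_j)=m_j^2/2$. Let $B\subseteq A$ correspond to an
interval attaining this maximum. Then $\|x_B\|\ge m_j^2/2$, and $x_B$
satisfies \eqref{Extremal}. The vector $u_j=\sum_{k\in B}v_k$ lies in $Y$,
vanishes on $[1,j]$, and is within distance $1$ of $x_B$. Thus
\[
\|u_j\|\ge\tfrac12m_j^2-1,\qquad
\|u_j\|_i\le2m_i^{-1}\|u_j\|+2m_j+2\quad(i<j).
\]
It follows that $\limsup_j\|u_j\|_i/\|u_j\|\le2m_i^{-1}$ for every $i$, so the
vectors $u_j/\|u_j\|$, with $j$ even, form a tame sequence.
\end{proof}

The next proposition is where the $\mathscr L_\infty$ structure enters. The
splitting in its proof is the one introduced in \cite[Section~5]{AH}.

\begin{prop}\label{Split}
Let $S$ be a bounded operator from $\X$ into a Banach space, and suppose that
$\|Sx_k\|\to0$ for every tame sequence $(x_k)$. Then
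$\|S-SP_{[1,n]}\|\to0$. In particular, $S$ is compact.
\end{prop}
\begin{proof}
If not, there is a block sequence $(x_k)$ in the unit ball with
$\inf_k\|Sx_k\|>0$. Write $I_k=(p_k,q_k]$. For $h\in\nats$,
Proposition~\ref{Linfty} allows us to define $y_k^h\in X_{q_k}$ by
\[
f_\xi(y_k^h)=\begin{cases}f_\xi(x_k)&\text{if }\weight\xi\le h,\\
0&\text{if }\weight\xi>h\end{cases}\qquad(\xi\le q_k).
\]
Put $z_k^h=x_k-y_k^h$. By the same proposition, both vectors have norm at most
$4$. Both are annihilated by $f_1,\dots,f_{p_k}$, and so are supported in
$I_k$. Lemma~\ref{Local} gives
\[
\|y_k^h\|_i\le8m_i^{-1}\quad(i>h),\qquad
\|z_k^h\|_i\le8m_i^{-1}\quad(i\le h).
\]
For fixed $h$ we thus have $m_i\|y^h_k\|_i\le4m_h$ for all $i$ and $k$, so
$(y_k^h)_k$ is tame. Hence we can choose $k_1<k_2<\cdots$ with
$\|Sy^h_{k_h}\|<1/h$. The sequence $(z^h_{k_h})_h$ is also tame, so
$\|Sz^h_{k_h}\|\to0$. Therefore $\|Sx_{k_h}\|\to0$, a contradiction.
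\end{proof}

\begin{thm}\label{DualThm}
The space $\X$ is an $\mathscr L_{\infty,4}$-space, and $\X^*$ is isomorphic
to $\ell_1$.
\end{thm}
\begin{proof}
The first assertion follows from Proposition~\ref{Linfty}. Given scalars
$b_1,\dots,b_q$, that proposition also provides $x\in X_q$ with $\|x\|\le4$
and $f_\xi(x)=\operatorname{sign}b_\xi$ for $\xi\le q$. Hence
\[
\tfrac14\sum_{\xi\le q}|b_\xi|\le
\Big\|\sum_{\xi\le q}b_\xi f_\xi\Big\|_{\X^*}\le\sum_{\xi\le q}|b_\xi|.
\]
By Lemma~\ref{Extract} and Proposition~\ref{Split}, each $\phi\in\X^*$ is the
norm limit of the functionals $\phi\circ P_{[1,n]}$. So the linear span of the
$f_\xi$ is dense in $\X^*$.
\end{proof}

\section{Dependent sequences}

We now use the odd weights. In a tree of odd weight, the labels that follow
$\xi$ lie in $G_{2\xi}$. Thus two branches that have separated never again
draw their labels from the same weight. This is the Maurey--Rosenthal
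mechanism, with coding function $\xi\mapsto2\xi$.

\begin{lem}\label{Dep}
Let $j\ge3$ be odd, let $N=m_{j+1}$, and let $\xi_0,\dots,\xi_N$ be a branch
in $\Gamma_j$ with labels $h_1,\dots,h_N$. For $1\le r\le N$, let $z_r$ be a
$2\xi_{r-1}$-exact vector, supported in $(\xi_{r-1},\xi_r)$, with
$|h_r(z_r)|\le1/N$. Then
\[
\Big\|\sum_{r=1}^Nz_r\Big\|\le4N/m_j^2 .
\]
\end{lem}
\begin{proof}
We have $\|z_r\|_i\le m_i^{-1}$ for $i\le\xi_{r-1}$ by exactness, and
$\|z_r\|_i=0$ for $i\ge\xi_r$ by \eqref{Vanish}. Each $i$ lies in at most one
of the intervals $(\xi_{r-1},\xi_r)$, so $(z_r)$ is a RIS. By
Proposition~\ref{Upper}(2), it is enough to show that
$\|\sum_rz_r\|_j\le4$.

Let $\gamma\in\Gamma_j$ have branch $\xi'_0,\dots,\xi'_a$ and labels
$g_1,\dots,g_a$. Then $\xi'_0=\xi_0$; let $l$ be greatest with
$\xi'_l=\xi_l$. The two branches agree up to $\xi_l$ and have no other element
in common. For $r\le l$, \eqref{Anal} gives
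$|f_\gamma(z_r)|=m_j^{-1}|h_r(z_r)|\le1/N$.

Suppose that $r\ge l+2$. For each $s$, the numbers $2\xi_{r-1}$ and
$2\xi'_{s-1}$ are then distinct, and both are at least $2j$. Since
$g_s\in G_{2\xi'_{s-1}}$, exactness gives $|g_s(z_r)|\le m_{2j}^{-1}$. The
coordinates of $z_r$ satisfy the same bound. As $m_{2j}\ge m_{j+2}\ge N^6$,
\eqref{Anal} yields
\[
|f_\gamma(z_r)|\le(2N+1)m_{2j}^{-1}\le1/N .
\]

So $|f_\gamma(z_r)|\le1/N$ for all $r\ne l+1$. If $E$ is an interval, then
$P_Ez_r\in\{0,z_r\}$ for all but at most two values of $r$. Thus at most three
of the numbers $|f_\gamma(P_Ez_r)|$ exceed $1/N$, and none exceeds $1$. Their
sum is at most $4$.
\end{proof}

\begin{prop}\label{Dist}
Let $Y$ be a closed subspace of $\X$, let $T:Y\to\X$ be a bounded operator,
and let $(v_k)$ be a tame sequence in $Y$. Then $\dist(Tv_k,\reals v_k)\to0$.
\end{prop}
\begin{proof}
Otherwise we may assume that $\dist(Tv_k,\reals v_k)>\delta>0$ for all $k$. By
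the Hahn--Banach theorem and the weak$^*$ density of $G$ in the dual ball,
there are $g'_k\in G$ with $g'_k(v_k)\to0$ and $g'_k(Tv_k)>\delta$. The
sequences $(v_k)$ and $(Tv_k)$ are weakly null by Lemma~\ref{Extract}. We
apply \eqref{Hump} to them and put
\[
x_k=P_{I_k}v_k,\qquad y_k=P_{I_k}Tv_k,\qquad g_k=P_{I_k}g_k'\in G .
\]
Then $(x_k)$ is tame, $g_k(x_k)\to0$ and $\liminf_kg_k(y_k)\ge\delta$. Using
Lemma~\ref{Extract}, we pass to a further subsequence, multiply the vectors by
a constant in $(0,1]$ and decrease $\delta$, so that $(x_k)$ is a RIS and
$g_k(y_k)\ge\delta$ for all $k$. The errors in \eqref{Hump} have sum at most
$1$. So, for finitely supported coefficients $a_k\in[0,1]$,
\begin{equation}\label{Bounded}
\Big\|\sum_ka_ky_k\Big\|\le\|T\|\,\Big\|\sum_ka_kx_k\Big\|+\|T\|+1 .
\end{equation}

Fix an odd $j\ge3$, let $N=m_{j+1}$, and let $\xi_0$ be the root of
$\Gamma_j$. We construct a branch $\xi_0,\dots,\xi_N$ recursively. Given
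$\xi_{r-1}$, put $i=2\xi_{r-1}$ and $n=m_{i+1}$. Lemma~\ref{Even}, with $k_0$
large, gives a set $A_r$ of $n$ indices and $\eta\in\Gamma_i$ such that
\[
\min I_k>\xi_{r-1},\qquad|g_k(x_k)|\le1/N,\qquad
P_{I_k}f_\eta=m_i^{-1}g_k\qquad(k\in A_r).
\]
Define
\[
z_r=\frac{m_i}{5n}\sum_{k\in A_r}x_k,\qquad
w_r=\frac{m_i}{5n}\sum_{k\in A_r}y_k,\qquad
h_r=P_{(\xi_{r-1},\infty)}f_\eta\in G_i .
\]
Then $|h_r(z_r)|\le1/N$ and $h_r(w_r)\ge\delta/5$, and $z_r$ is $i$-exact by
Proposition~\ref{Upper}(1). By (E), we can choose a successor $\xi_r$ of
$\xi_{r-1}$, with label $h_r$, such that $\xi_r>\max I_k$ for all $k\in A_r$.

The vectors $z_r$ and $w_r$ are supported in $(\xi_{r-1},\xi_r)$, and the sets
$A_r$ are disjoint. Using \eqref{Anal} for the first inequality below, and
\eqref{Bounded} with Lemma~\ref{Dep} for the last, we obtain
\[
\frac{\delta N}{5m_j}\le f_{\xi_N}\Big(\sum_{r=1}^Nw_r\Big)
\le\Big\|\sum_{r=1}^Nw_r\Big\|\le\frac{4N}{m_j^2}\|T\|+\|T\|+1 .
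\]
Since $N\ge m_j^2$, it follows that $\delta m_j\le25\|T\|+5$. This is false
for large $j$.
\end{proof}

\section{Bounded linear operators and the HI property}

It remains to see that one scalar serves for all tame sequences.

\begin{prop}\label{Scalar}
Let $Y$ be an infinite-dimensional closed subspace of $\X$ and let
$T:Y\to\X$ be a bounded operator. There is a scalar $\lambda$ such that
$\|Tx_k-\lambda x_k\|\to0$ for every tame sequence $(x_k)$ in $Y$.
\end{prop}
\begin{proof}
By Propositions~\ref{Exist} and~\ref{Dist}, there are a normalized tame
sequence $(u_k)$ in $Y$ and scalars $\lambda_k$ with
$\|Tu_k-\lambda_ku_k\|\to0$. The $\lambda_k$ are bounded, so we may assume
that they converge to some $\lambda$. Put $Sy=Ty-\lambda y$, so that
$\|Su_k\|\to0$. Choose $\phi_k\in\X^*$ with $\|\phi_k\|=\phi_k(u_k)=1$.

If the conclusion fails, there is a tame sequence $(x_k)$ in $Y$ with
$\inf_k\|Sx_k\|>0$. Both $(x_k)$ and $(Sx_k)$ are weakly null. Replacing
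$(x_k)$ by a subsequence, and leaving $(u_k)$ and $(\phi_k)$ unchanged, we may
assume that $\phi_k(x_k)\to0$ and $\phi_k(Sx_k)\to0$. The sequence
$(u_k+x_k)$ is tame, so Proposition~\ref{Dist} gives scalars $\mu_k$ with
\[
\|S(u_k+x_k)-\mu_k(u_k+x_k)\|\to0 .
\]
Applying $\phi_k$, we get $\mu_k(1+\phi_k(x_k))\to0$. Thus $\mu_k\to0$, and so
$\|Sx_k\|\to0$, a contradiction.
\end{proof}

\begin{thm}\label{HIThm}
$\X$ is an HI space.
\end{thm}
\begin{proof}
Suppose that a closed subspace of $\X$ is the direct sum of
infinite-dimensional closed subspaces $Y$ and $Z$. The projection $T$ of
$Y\oplus Z$ onto $Y$ is bounded; let $\lambda$ be given by
Proposition~\ref{Scalar}. By Proposition~\ref{Exist}, both $Y$ and $Z$ contain
normalized tame sequences. The first forces $\lambda=1$ and the second
$\lambda=0$.
\end{proof}

\begin{thm}\label{MainThm}
Each bounded linear operator $T:\X\to\X$ is the sum of a scalar multiple of
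the identity and a compact operator.
\end{thm}
\begin{proof}
Take $\lambda$ from Proposition~\ref{Scalar}, with $Y=\X$, and apply
Proposition~\ref{Split} to $S=T-\lambda I$.
\end{proof}

\section{Concluding Remarks}

\subsection{Operators on subspaces}
Propositions~\ref{Exist} and~\ref{Scalar} also show that every bounded
operator $T$ from an infinite-dimensional closed subspace $Y$ into $\X$ is a
multiple of the inclusion plus a strictly singular operator. Indeed, each
infinite-dimensional subspace of $Y$ contains unit vectors $u_k$ with
$\|Tu_k-\lambda u_k\|\to0$. We obtain compactness when $Y=\X$ because the
splitting in Proposition~\ref{Split} then stays inside the domain of $T$.

\subsection{Comparison with the original space}
The map $x\mapsto(f_\gamma(x))_{\gamma\in\nats}$ embeds $\X$ isomorphically in
$\ell_\infty$. Under this embedding our $e_\gamma$, $e_\gamma^*$ and
$f_\gamma$ play the parts of $d_\gamma$, $d_\gamma^*$ and $e_\gamma^*$ in
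\cite{AH}, and \eqref{Anal} becomes the evaluation analysis of that paper. For
$x\in X_q$, the proof of Lemma~\ref{Local} and Proposition~\ref{Linfty} give
\[
\sup_\gamma|f_\gamma(x)|\le\max_{\xi\le q}|f_\xi(x)|+\tfrac14\|x\|
\le2\max_{\xi\le q}|f_\xi(x)| .
\]
So in the norm inherited from $\ell_\infty$ the space $\X$ is an
$\mathscr L_{\infty,2}$-space, with the same constant as in \cite{AH}. We do
not assert that $\X$ is isomorphic to the space $\mathfrak X_{\mathrm K}$
constructed there, and we have not treated the supplementary results of
\cite{AH}, such as those on subspaces with HI duals.

\end{document}
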